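\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{esint}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Div}{\operatorname{div}}
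\newcommand{\curl}{\operatorname{curl}}
\newcommand{\norm}[1]{\|#1\|}

\title[Pathwise energy balance]{Pathwise Energy Balance for the Stochastic Incompressible Euler Equations with Rough Noise in two Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study inviscid limits of the two-dimensional stochastic Navier-Stokes equations. Rohner and Weber proved that tightness in $L^2([0,T]\times D)$ yields an energy balance in mean if the noise is additive and injects enstrophy at a finite rate. We prove that the balance holds pathwise, without moment assumptions, and for noise that injects enstrophy at an infinite rate. For noise acting independently on the Fourier modes, the required regularity drops from $H^1$ to $H^{1/3}$. Random and multiplicative coefficients are also covered. Counterexamples with adapted coefficients show that a finite energy input alone does not suffice, and that $O(1/\nu)$ is the optimal condition on the enstrophy input alone.
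\end{abstract}
\maketitle

\section{Introduction}
This article is about the stochastic incompressible Euler equations on $D=\R^2/\Z^2$, for times $t\in[0,T]$,
\begin{equation}\label{SE}
du+(u\cdot\nabla u+\nabla p)\,dt=f\,dt+\sigma\cdot dW,\qquad \Div u=0,\qquad u(0)=\bar u .
\end{equation}
Here $W=(\beta_j)_{j\in\N}$ is a sequence of independent Brownian motions and $\sigma\cdot dW=\sum_j\sigma_j\,d\beta_j$. The fields $f$ and $\sigma_j$ are divergence free and may be random and time-dependent. The model case is
\begin{equation}\label{eq:model}
\sigma_j=b_je_j,\qquad \bar\sigma:=\sum_jb_j^2<\infty,
\end{equation}
where the $e_j$ are orthonormal Stokes eigenfunctions with eigenvalues $\Lambda_j$. This noise injects energy at the rate $\bar\sigma$ and enstrophy at the rate $\bar\rho:=\sum_jb_j^2\Lambda_j$. Write $\norm{\cdot}$ for the $L^2(D)$-norm and $\norm{\sigma}^2=\sum_j\norm{\sigma_j}^2$. By It\^o's formula, smooth solutions satisfy
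\begin{equation}\label{eq:balance}
\norm{u(t)}^2=\cE(t):=\norm{\bar u}^2+\int_0^t\big(2(f,u)+\norm{\sigma}^2\big)\,dr+2\int_0^t(u,\sigma\cdot dW),
\end{equation}
and the expectation of this identity is the energy balance in mean.

For weak solutions, the validity of \eqref{eq:balance} is the subject of Onsager's conjecture. Without noise, the threshold is the H\"older exponent $1/3$ of the velocity \cite{CET,Isett,GiriRadu}; see \cite{GJS,LLZ} for stochastic versions. Two-dimensional vanishing viscosity limits need far less regularity. They conserve energy if the initial vorticity is in $L^p$ with $p>1$ \cite{CLNS}, and in general they do so exactly when the approximations converge strongly in $L^2([0,T]\times D)$ \cite{LMP}. This equivalence was extended to square integrable forces in \cite{JLLN}. In the unforced case, De Rosa and Park \cite{DP2} showed that the viscous dissipation vanishes if and only if the second-order structure function vanishes at the single scale $\sqrt\nu$. Other recent work treats vortex sheets \cite{DP1,ELN}, flows away from a boundary \cite{BLN} and generic initial data \cite{Galeati}.

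The closest earlier work is that of Rohner and Weber \cite{RW}. They take the noise \eqref{eq:model} with $\bar\rho<\infty$, deterministic forces, and initial data with a bounded moment of order $p>2$. From a uniform modulus of continuity for the structure functions they deduce tightness in $L^2([0,T]\times D)$ and the energy balance in mean at almost every time. They also prove a converse. As in \cite{LMP,JLLN}, the proof rests on the enstrophy balance, which contains the term $\bar\rho t$ and gives no information when $\bar\rho=\infty$.

We prove that tightness implies the identity \eqref{eq:balance} itself, almost surely and for almost every $t$, and that a finite enstrophy input is not needed (Theorem~\ref{thm:main}). For \eqref{eq:model} with the trigonometric basis it is enough that
\[
\sum_jb_j^2\Lambda_j^{1/3}<\infty .
\]
For an additive noise with arbitrary covariance it is enough that $\sigma\in C^{1/3}$, or that $\sigma\in H^s$ for some $s>1/2$. No moments are assumed. The theorem also covers multiplicative noise, an extension suggested in \cite{RW}, and gives a stochastic version of the criterion of \cite{DP2}.

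The main step is to split the noise at the Kolmogorov scale $\nu^{3/4}$ and to let the rough part drive an auxiliary field $w$ that is transported by the flow. A restoring force keeps $w$ essentially of size $\sqrt\nu$ at every point. For $C^{1/3}$ noise, this force and the stretching of $w$ are both bounded in $L^2([0,T]\times D)$. The vorticity of $u-w$ then satisfies an enstrophy inequality.

One would like to assume nothing but a finite energy input. For general adapted coefficients we show that this is impossible. The energy balance can fail for a strong limit even if the coefficients converge in $L^2(\Omega\times[0,T];H^s)$, for any given $s<1/7$. Moreover, an enstrophy input of order $1/\nu$ is admissible, while no larger order is (Theorem~\ref{thm:counter}). We do not determine the optimal regularity exponent. For coefficients that are square integrable in time with values in $H^s$, the range $1/7\leq s<2/3$ remains open. Our counterexamples have random, time-dependent coefficients and forces, so they also leave open whether $\bar\sigma<\infty$ suffices for the fixed noise \eqref{eq:model}.

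Section~\ref{sec:not} contains the definitions and the passage to the limit. The energy balance and its converse are proved in Section~\ref{sec:balance}, and the counterexamples are constructed in Section~\ref{sec:counter}. Two standard lemmas are proved in the appendix.

\section{Notation and preliminary results}\label{sec:not}
Let $H$ be the space of divergence free fields in $L^2(D)$, let $P$ be the Leray projector, and let $\Pi_R$ be the projection onto the Fourier modes $|k|\leq R$. We regard $\sigma=(\sigma_j)$ as an $\ell^2$-valued function on $D$, with $|\sigma(x)|^2=\sum_j|\sigma_j(x)|^2$, and understand its norms in $L^\infty$, $C^\alpha$ and $H^s$ accordingly. The viscosity $\nu\in(0,1]$ runs through a sequence tending to zero. We write $X_\nu=\OP(a_\nu)$ if $X_\nu/a_\nu$ is bounded in probability, and $X_\nu=\oP(a_\nu)$ if it tends to zero in probability. The letter $M$ denotes a continuous local martingale starting at zero, which may change from line to line.

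On a stochastic basis satisfying the usual conditions, we consider
\begin{equation}\label{SNS}
du_\nu+\big(P(u_\nu\cdot\nabla u_\nu)-\nu\Delta u_\nu\big)\,dt=f_\nu\,dt+\sigma_\nu\cdot dW,\qquad u_\nu(0)=\bar u_\nu,
\end{equation}
where $\bar u_\nu$ is measurable at time zero and $f_\nu,\sigma_\nu$ are progressively measurable. Our basic assumption is the following.
\begin{enumerate}
\item[(A)] The laws of $\bar u_\nu$ are tight on $H$, the laws of $\sigma_\nu$ are tight on $L^2(0,T;\ell^2(H))$, and $\norm{f_\nu}_{L^2(0,T;H)}=\OP(1)$.
\end{enumerate}
Equation \eqref{SNS} has a unique adapted solution with paths in $C([0,T];H)\cap L^2(0,T;H^1)$. It is obtained by subtracting the solution of the stochastic Stokes equation and solving pathwise, as in \cite[Section 2.4]{KS}. It\^o's formula for the squared norm \cite[Theorem 4.2.5]{LR} gives
\begin{equation}\label{eq:NSbalance}
\norm{u_\nu(t)}^2+2\nu\int_0^t\norm{\nabla u_\nu}^2dr=\cE_\nu(t),
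\end{equation}
where $\cE_\nu$ is defined as in \eqref{eq:balance} from $u_\nu,f_\nu,\sigma_\nu$. By (A) and Lemma~\ref{lem:gronwall},
\begin{equation}\label{eq:energybound}
\sup_{t\leq T}\norm{u_\nu}^2+\nu\int_0^T\norm{\nabla u_\nu}^2dt=\OP(1).
\end{equation}
The vorticity $\eta_\nu=\curl u_\nu$ satisfies $\norm{\eta_\nu}=\norm{\nabla u_\nu}$.

\begin{definition}[Structure functions]
We set
\[
S_2(v;r)^2=\int_D\fint_{B_r(0)}|v(x+h)-v(x)|^2\,dh\,dx,\qquad S_2^T(v;r)^2=\int_0^TS_2(v(t);r)^2dt .
\]
\end{definition}
By Parseval's identity, up to absolute constants,
\begin{equation}\label{eq:fourier}
S_2(v;r)^2\simeq\sum_{k\in\Z^2}\min(1,r^2|k|^2)\,|\hat v_k|^2 .
\end{equation}

\begin{definition}[Vanishing viscosity limits]
A \emph{vanishing viscosity limit} is a random element $(u,f,\sigma,W)$ of
\[
\mathcal X=C([0,T];H^{-1})\times H^{-1}((0,T)\times D)\times L^2(0,T;\ell^2(H))\times C([0,T])^{\N}
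\]
which is the limit in law of a subsequence of $(u_\nu,f_\nu,\sigma_\nu,W)$. We equip it with the augmented filtration that it generates and put $\bar u=u(0)$. It is a \emph{martingale solution} of \eqref{SE} if $u$ is weakly continuous in $H$, the $\beta_j$ are Brownian motions for this filtration, and for each smooth divergence free $\varphi$, almost surely for all $t$,
\[
(u(t),\varphi)=(\bar u,\varphi)+\int_0^t\big((u\cdot\nabla\varphi,u)+(f,\varphi)\big)\,dr+\int_0^t(\varphi,\sigma\cdot dW).
\]
It satisfies the \emph{pathwise energy balance} if, almost surely, \eqref{eq:balance} holds for almost every $t$.
\end{definition}

\begin{lemma}\label{lem:limit}
Assume \emph{(A)}. Then the laws of $(u_\nu,f_\nu,\sigma_\nu,W)$ are tight on $\mathcal X$. Suppose in addition that the laws of $u_\nu$ are tight on $L^2(0,T;H)$, or that those of $f_\nu$ are tight on $L^1(0,T;H)$. Given a vanishing viscosity limit, we can pass to a further subsequence and change the probability space, keeping the joint laws, so that almost surely
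\[
u_\nu(t)\rightharpoonup u(t)\ \text{in $H$ for all $t$},\qquad \sup_{\nu,t}\norm{u_\nu(t)}<\infty,\qquad \cE_\nu\to\cE\ \text{in }L^2(0,T).
\]
Moreover, $\norm{u(t)}^2\leq\cE(t)$ for all $t$. In the first case, $u_\nu\to u$ in $L^2(0,T;H)$ almost surely, and the limit is a martingale solution.
\end{lemma}
\begin{proof}
Let $z_\nu(t)=\int_0^t\sigma_\nu\cdot dW$. By \eqref{SNS} and \eqref{eq:energybound}, $u_\nu-z_\nu$ is $\OP(1)$ in $H^1(0,T;H^{-3})$. Split $\sigma_\nu(t)$ according to whether $\norm{\sigma_\nu(t)}\leq L$ or not. By Kolmogorov's criterion, the first part of $z_\nu$ is $\OP(1)$ in $C^{1/4}([0,T];H)$. Compact subsets of $L^2(0,T;\ell^2(H))$ are uniformly square integrable. Hence the quadratic variation of the second part, and with it its supremum, tends to zero in probability as $L\to\infty$, uniformly in $\nu$. So $u_\nu$ is equicontinuous in probability in $H^{-3}$. Together with \eqref{eq:energybound}, interpolation and the Arzel\`a-Ascoli theorem, this gives tightness in $C([0,T];H^{-1})$. The other components are tight by (A).

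We apply Skorokhod's theorem after appending $\bar u_\nu\in H$, the real variable $\sup_t\norm{u_\nu}+\norm{f_\nu}_{L^2(0,T;H)}$, and the variable that is assumed to be tight. The copies satisfy \eqref{SNS} and \eqref{eq:NSbalance}, with Brownian motions $W_\nu\to W$. The increments of $W$ are independent of the past of the limit, since independence is preserved under convergence in law. The first two assertions and the weak continuity of $u$ follow at once.

In either case $\int_0^t(f_\nu,u_\nu)\,dr$ converges boundedly, because one factor converges strongly. By dominated convergence, $((u_\nu,\sigma_{\nu,j}))_j\to((u,\sigma_j))_j$ in $L^2(0,T;\ell^2)$. Convergence in probability of the integrands in this space and of the Brownian motions implies convergence in probability of the stochastic integrals in $L^2(0,T)$ \cite[Lemma 2.1]{DGT}. Thus $\cE_\nu\to\cE$ along a subsequence. Lower semicontinuity in \eqref{eq:NSbalance} gives $\norm{u(t)}^2\leq\cE(t)$ for almost every $t$, and weak continuity extends this to every $t$. If $u_\nu\to u$ in $L^2(0,T;H)$, the nonlinear term in the weak formulation converges as well.
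\end{proof}

\section{Energy balance}\label{sec:balance}
\subsection{A sufficient condition for the pathwise energy balance}
We impose the following condition on the noise.
\begin{enumerate}
\item[(B)] We have $\sigma_\nu=\sigma_\nu'+\sigma_\nu''$, with both terms progressively measurable and divergence free,
\[
\nu\int_0^T\norm{\nabla\sigma'_\nu}^2dt=\OP(1),
\]
and one of the following two bounds holds:
\begin{align}
\int_0^T\norm{\sigma''_\nu}_{C^{1/3}}^6\,dt&=\OP(1),\tag{B1}\label{B1}\\
\int_0^T\norm{\sigma''_\nu}_{H^s}^q\,dt&=\OP(1)\quad\text{for some }q\in[2,\infty)\text{ and }s=\frac{q+2}{2q+2}.\tag{B2}\label{B2}
\end{align}
\end{enumerate}
The exponent $s$ in \eqref{B2} equals $2/3$ for $q=2$ and decreases to $1/2$ as $q\to\infty$. The setting of \cite{RW} satisfies (A) and (B) with $\sigma''_\nu=0$.

\begin{theorem}\label{thm:main}
Let $u_\nu$ solve \eqref{SNS}, and assume \emph{(A)} and \emph{(B)}.
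\begin{enumerate}[(i)]
\item We have $\nu\int_0^T\norm{\nabla u_\nu}^2dt\to0$ in probability if and only if $S_2^T(u_\nu;\sqrt\nu)\to0$ in probability.
\item If the laws of $u_\nu$ are tight on $L^2(0,T;H)$, then both statements in \emph{(i)} hold, and every vanishing viscosity limit is a martingale solution of \eqref{SE} that satisfies the pathwise energy balance.
\end{enumerate}
\end{theorem}

The proof uses two lemmas, one for each of \eqref{B1} and \eqref{B2}. We drop the index $\nu$. In both lemmas the noise is split as $\sigma=\sigma^\flat+\sigma^\sharp$, with divergence free terms. We assume there that $\bar u,f,\sigma^\flat,\sigma^\sharp$ have been mollified in space, so that $u$ is smooth in space by Lemma~\ref{lem:smooth}. This smoothness is not uniform in $\nu$.

We look for an adapted field $w$ with $w(0)=0$ such that $\xi=\curl(u-w)$ has paths in $C([0,T];L^2)\cap L^2(0,T;H^1)$ and solves
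\begin{equation}\label{eq:xi}
d\xi+(a\cdot\nabla\xi-\nu\Delta\xi)\,dt=\curl(f+G)\,dt+\curl\sigma^\flat\cdot dW .
\end{equation}
Here $a$ must be smooth in space and divergence free, and $G$ must satisfy
\begin{equation}\label{eq:G}
\norm{G}^2\leq\tfrac14\nu^2\norm{\nabla\xi}^2+\phi\,\nu\norm{\xi}^2+\psi,\qquad\int_0^T\phi\,dt=\OP(1),
\end{equation}
for some progressively measurable $\phi,\psi\geq0$.

\begin{lemma}\label{lem:holder}
Suppose that $\norm{\sigma^\sharp(t)}_{L^\infty}^2\leq c\sqrt\nu$ for deterministic numbers $c=c_\nu>0$. Then there is $w$ satisfying \eqref{eq:xi} and \eqref{eq:G}, with
\[
\nu\int_0^T\norm{\nabla w}^2dt=\OP(c\sqrt\nu),\qquad\int_0^T\psi\,dt=\OP(c^2+c\sqrt\nu).
\]
\end{lemma}
\begin{proof}
Choose a deterministic $n=n_\nu>c/\sqrt\nu$ so large that $\sup_t\norm{\nabla u}_{L^\infty}=\OP(n)$. Let $\gamma(r)=c\tan(r/\sqrt\nu)$ on the interval around $0$ where the derivative of this function is at most $n$. Extend $\gamma$ affinely to $\R$ with slope $n$. Then $\gamma$ is odd, increasing, Lipschitz and $C^1$, and
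\begin{equation}\label{eq:riccati}
c\sqrt\nu\,\gamma'(r)\leq c^2+\gamma(r)^2,\qquad |r|\leq\frac\pi2\sqrt\nu+\frac{|\gamma(r)|}{n}\qquad(r\in\R).
\end{equation}
The first bound is an equality on the central interval. Outside it, the left side is constant and the right side grows.

We apply $\gamma$ to vectors componentwise and define $w$ by
\begin{equation}\label{eq:w}
dw+\big(u\cdot\nabla w-\nu\Delta w+\gamma(w)\big)\,dt=\sigma^\sharp\cdot dW,\qquad w(0)=0 .
\end{equation}
There is no pressure, and $w$ need not be divergence free. The difference $w-\int_0^\cdot\sigma^\sharp\cdot dW$ solves, pathwise, a parabolic equation with spatially smooth coefficients and a Lipschitz nonlinearity. It therefore exists globally and lies in $H^1(0,T;L^2)\cap L^2(0,T;H^2)$.

Let $\Gamma(r)=\int_0^r\gamma\geq0$ and $Z=\sum_{i=1}^2\int_D\Gamma(w^i)\,dx$. We apply It\^o's formula for almost every $x$ and integrate over $D$. The transport term vanishes, and the viscous term is nonpositive because $\gamma'\geq0$. By \eqref{eq:riccati},
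\[
dZ+\norm{\gamma(w)}^2dt\leq\frac12\sum_{i}\int_D\gamma'(w^i)|\sigma^\sharp|^2dx\,dt+dM\leq\Big(c^2+\frac12\norm{\gamma(w)}^2\Big)dt+dM .
\]
Since $r\gamma(r)\geq0$, we also have $d\norm{w}^2+2\nu\norm{\nabla w}^2dt\leq c\sqrt\nu\,dt+dM$. Lemma~\ref{lem:gronwall} gives
\begin{equation}\label{eq:cost}
\int_0^T\norm{\gamma(w)}^2dt=\OP(c^2),\qquad\nu\int_0^T\norm{\nabla w}^2dt=\OP(c\sqrt\nu).
\end{equation}

With $u^\perp=(-u^2,u^1)$, we have $u\cdot\nabla w+\sum_iw^i\nabla u^i=\nabla(u\cdot w)+u^\perp\curl w$. Since $\Div u=0$, the curl of this field is $u\cdot\nabla\curl w$. Subtracting the curl of \eqref{eq:w} from the vorticity equation, we obtain \eqref{eq:xi} with
\[
a=u,\qquad G=\gamma(w)-\sum_iw^i\nabla u^i .
\]
The second bound in \eqref{eq:riccati} and $\norm{\nabla u}\leq\norm{\xi}+\sqrt2\norm{\nabla w}$ imply
\[
\norm{G}^2\leq C\nu\norm{\xi}^2+C\nu\norm{\nabla w}^2+C\big(1+n^{-1}\norm{\nabla u}_{L^\infty}\big)^2\norm{\gamma(w)}^2 .
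\]
We take $\phi=C$, let $\psi$ be the sum of the last two terms, and use \eqref{eq:cost}.
\end{proof}

A drift of tangent type is familiar from Brownian motion conditioned to stay in an interval. The identity for $u\cdot\nabla w$ is the one behind the classical impulse formulation of the Euler equations. For noise in Sobolev spaces, a linear damping is enough.

\begin{lemma}\label{lem:sobolev}
Suppose that $\int_0^T\norm{\sigma^\sharp}^qdt=\OP(\nu^{q/2+1})$ for some $q\in[2,\infty)$. Then there is $w$ satisfying \eqref{eq:xi} and \eqref{eq:G}, with $\nu\int_0^T\norm{\nabla w}^2dt=\OP(\nu)$ and $\int_0^T\psi\,dt=\OP(1)$.
\end{lemma}
\begin{proof}
Let $w$ be the spatially smooth, divergence free solution of the linear equation
\[
dw+\big(P(u\cdot\nabla w)-\nu\Delta w+\nu^{-1}w\big)\,dt=\sigma^\sharp\cdot dW,\qquad w(0)=0 .
\]
By H\"older's inequality, $\int_0^T\norm{\sigma^\sharp}^2dt=\OP(\nu)$. It\^o's formula for $\norm{w}^2$ and Lemma~\ref{lem:gronwall} give
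\begin{equation}\label{eq:w2}
\int_0^T\big(\nu\norm{\nabla w}^2+\nu^{-1}\norm{w}^2\big)\,dt=\OP(\nu).
\end{equation}
It\^o's formula for $\norm{w}^q$ and Young's inequality give
\begin{align*}
d\norm{w}^q+q\norm{w}^{q-2}\big(\nu\norm{\nabla w}^2+\nu^{-1}\norm{w}^2\big)dt
&\leq\tfrac{q(q-1)}2\norm{w}^{q-2}\norm{\sigma^\sharp}^2dt+dM\\
&\leq\big(\tfrac q2\nu^{-1}\norm{w}^q+C\nu^{q/2-1}\norm{\sigma^\sharp}^q\big)dt+dM .
\end{align*}
Hence, as $\nu\leq1$,
\begin{equation}\label{eq:wq}
\sup_{t\leq T}\norm{w}^q+\nu\int_0^T\norm{w}^{q-2}\norm{w}_{H^1}^2dt=\OP(\nu^q).
\end{equation}

Put $v=u-w$. Since $u\cdot\nabla u-u\cdot\nabla w=v\cdot\nabla v+w\cdot\nabla v$, equation \eqref{eq:xi} holds with $a=v$ and $G=\nu^{-1}w-w\cdot\nabla v$. Let $\theta=2/(q+2)$. The inequalities of H\"older and Gagliardo-Nirenberg yield
\begin{align*}
\norm{w\cdot\nabla v}^2\leq\norm{w}_{L^{2/(1-\theta)}}^2\norm{\nabla v}_{L^{2/\theta}}^2
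&\leq C\big(\norm{w}^2\norm{\nabla\xi}^2\big)^{1-\theta}\big(\norm{w}_{H^1}^2\norm{\xi}^2\big)^\theta\\
&=C\big(\nu^2\norm{\nabla\xi}^2\big)^{1-\theta}\big(\nu^{-q}\norm{w}^q\norm{w}_{H^1}^2\norm{\xi}^2\big)^\theta .
\end{align*}
By Young's inequality, the first bound in \eqref{eq:G} holds with $\phi=C\nu^{-q-1}\norm{w}^q\norm{w}_{H^1}^2$ and $\psi=2\nu^{-2}\norm{w}^2$. The integral of $\psi$ is $\OP(1)$ by \eqref{eq:w2}. By \eqref{eq:wq},
\[
\int_0^T\phi\,dt\leq C\Big(\nu^{-2}\sup_{t\leq T}\norm{w}^2\Big)\,\nu^{1-q}\int_0^T\norm{w}^{q-2}\norm{w}_{H^1}^2dt=\OP(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Splitting the noise.} Under \eqref{B1}, let $m(t)=1+\norm{\sigma''(t)}_{C^{1/3}}$ and $\epsilon(t)=\nu^{3/4}m(t)^{-3}$. Let $\sigma''_\epsilon$ be the spatial mollification of $\sigma''$ at scale $\epsilon(t)$, and put $\sigma^\sharp=\sigma''-\sigma''_\epsilon$. Then
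\[
\norm{\sigma^\sharp}_{L^\infty}\leq m\epsilon^{1/3}=\nu^{1/4},\qquad\nu\norm{\nabla\sigma''_\epsilon}^2\leq C\nu m^2\epsilon^{-4/3}=Cm^6 .
\]
Under \eqref{B2}, let $R=\nu^{-(q+1)/q}$ and $\sigma^\sharp=\sigma''-\Pi_R\sigma''$. Since $R^{-sq}=\nu^{q/2+1}$ and $R^{2-2s}=\nu^{-1}$,
\[
\norm{\sigma^\sharp}^q\leq C\nu^{q/2+1}\norm{\sigma''}_{H^s}^q,\qquad\nu\norm{\nabla\Pi_R\sigma''}^2\leq C\norm{\sigma''}_{H^s}^2 .
\]
In both cases, $\sigma^\flat=\sigma-\sigma^\sharp$ satisfies $\nu\int_0^T\norm{\nabla\sigma^\flat}^2dt=\OP(1)$.

\emph{Step 2: Splitting the vorticity.} We claim that $\eta=\xi+\zeta$ with
\begin{equation}\label{eq:split}
\nu^2\int_0^Tt\norm{\nabla\xi}^2dt=\OP(1),\qquad\nu\int_0^T\norm{\zeta}^2dt=\oP(1).
\end{equation}
The bounds of Step 1 and \eqref{eq:energybound} persist when the data are mollified. By Lemma~\ref{lem:smooth}, a sufficiently fine mollification changes $\eta$ by $\oP(1)$ in $L^2([0,T]\times D)$, and we include this change in $\zeta$. We may therefore apply Lemma~\ref{lem:holder} with $c=1$, or Lemma~\ref{lem:sobolev}, and take $\zeta=\curl w$. This gives the second bound in \eqref{eq:split} and $\int_0^T\psi\,dt=\OP(1)$. With \eqref{eq:energybound}, it also gives $\nu\int_0^T\norm{\xi}^2dt=\OP(1)$.

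We apply It\^o's formula to \eqref{eq:xi}. Using $2\nu(\curl G,\xi)\leq\frac12\nu^2\norm{\nabla\xi}^2+2\norm{G}^2$ and \eqref{eq:G}, we find
\begin{equation}\label{eq:enstrophy}
d(\nu\norm{\xi}^2)+\nu^2\norm{\nabla\xi}^2dt\leq\big(2\phi\,\nu\norm{\xi}^2+2\psi+2\nu(\curl f,\xi)+\nu\norm{\nabla\sigma^\flat}^2\big)dt+dM .
\end{equation}
Also $2\nu(\curl f,\xi)\leq\frac12\nu^2\norm{\nabla\xi}^2+2\norm{f}^2$. Thus $Z=\nu t\norm{\xi}^2$ satisfies $Z(0)=0$ and
\[
dZ+\tfrac12\nu^2t\norm{\nabla\xi}^2dt\leq\Big(2\phi Z+\nu\norm{\xi}^2+T\big(2\psi+2\norm{f}^2+\nu\norm{\nabla\sigma^\flat}^2\big)\Big)dt+dM .
\]
Lemma~\ref{lem:gronwall} gives the first bound in \eqref{eq:split}.

\emph{Step 3: Positive times.} Assume that $S_2^T(u;\sqrt\nu)=\oP(1)$, and fix $\delta>0$ and $K\geq1$. We estimate the modes $|k|\leq K/\sqrt\nu$ of $\eta$ by \eqref{eq:fourier}, and the other modes by $\eta=\xi+\zeta$:
\[
\nu\int_\delta^T\norm{\eta}^2dt\leq CK^2S_2^T(u;\sqrt\nu)^2+\frac{C\nu^2}{K^2\delta}\int_0^Tt\norm{\nabla\xi}^2dt+2\nu\int_0^T\norm{\zeta}^2dt .
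\]
Letting $\nu\to0$ and then $K\to\infty$, we see from \eqref{eq:split} that the left side is $\oP(1)$. By a diagonal argument, this remains true with $\delta$ replaced by some deterministic sequence $\delta_\nu\to0$.

\emph{Step 4: The initial layer.} As in \cite{DP1,DP2}, this layer is controlled by the compactness of the initial data. Let $\tilde u=\Pi_R\bar u$ with $R=\delta_\nu^{-1/4}$. Then $\norm{\nabla\tilde u}_{L^\infty}+\norm{\nabla\tilde u}^2=\OP(\delta_\nu^{-1/2})$, and It\^o's formula gives
\[
d\norm{u-\tilde u}^2+\nu\norm{\nabla u}^2dt\leq\big(\nu\norm{\nabla\tilde u}^2+2\norm{\nabla\tilde u}_{L^\infty}\norm{u}^2+2\norm{f}\norm{u-\tilde u}+\norm{\sigma}^2\big)dt+dM .
\]
The tightness in (A) implies $\norm{\bar u-\tilde u}=\oP(1)$ and $\int_0^{\delta_\nu}\norm{\sigma}^2dt=\oP(1)$. The integrals of the other three terms over $[0,\delta_\nu]$ are $\OP(\delta_\nu^{1/2})$. By Lemma~\ref{lem:gronwall}, $\nu\int_0^{\delta_\nu}\norm{\nabla u}^2dt=\oP(1)$. This proves one implication in (i). The other follows from $S_2(u;\sqrt\nu)^2\leq C\nu\norm{\nabla u}^2$.

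\emph{Step 5: The limit.} As $r\to0$, $S_2^T(\cdot\,;r)$ tends to zero uniformly on compact subsets of $L^2(0,T;H)$. So tightness implies both statements in (i). By Lemma~\ref{lem:limit}, every vanishing viscosity limit is a martingale solution, and both $\norm{u_\nu}^2\to\norm{u}^2$ and $\cE_\nu\to\cE$ hold almost surely in $L^1(0,T)$. The dissipation in \eqref{eq:NSbalance} tends to zero in probability. Hence $\norm{u}^2=\cE$ in $L^1(0,T)$ almost surely.
\end{proof}

\begin{remark}[Multiplicative noise]
Let $\sigma_\nu=\Sigma(u_\nu)$, where $\Sigma:H\to\ell^2(H)$ is Lipschitz and $\norm{\Sigma(v)}_{H^1}\leq C(1+\norm{v}_{H^1})$. Let $\bar u_\nu$ and $f_\nu$ be as in (A). Lemma~\ref{lem:gronwall} again gives \eqref{eq:energybound}, so (B) holds with $\sigma''_\nu=0$. If the laws of $u_\nu$ are tight on $L^2(0,T;H)$, then (A) holds by the continuity of $\Sigma$. Theorem~\ref{thm:main}(ii) therefore applies, with $\sigma=\Sigma(u)$ in the limit.
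\end{remark}

\begin{remark}[A rate without compactness]
Suppose that $\norm{\bar u_\nu}_{H^1}+\norm{f_\nu}_{L^2(0,T;H^1)}=\OP(1)$ and that $\norm{\sigma_\nu(t)}_{C^\alpha}\leq C$ with $1/3<\alpha\leq1$. Then, with no assumption on the solutions,
\[
\nu\int_0^T\norm{\nabla u_\nu}^2dt=\OP\big(\nu^{\frac{3\alpha-1}{1+\alpha}}\big).
\]
Indeed, let $\sigma^\flat$ be the mollification of $\sigma$ at scale $\nu^{1/(1+\alpha)}$. Lemma~\ref{lem:holder} applies with $c^2=C\nu^{(3\alpha-1)/(1+\alpha)}\geq\nu$, and $\nu\norm{\nabla\sigma^\flat}^2\leq Cc^2$. In \eqref{eq:enstrophy} we now use $2\nu(\curl f,\xi)\leq\nu\norm{\nabla f}^2+\nu\norm{\xi}^2$. Lemma~\ref{lem:gronwall} gives $\sup_t\nu\norm{\xi}^2=\OP(c^2)$, and the claim follows from $\eta=\xi+\curl w$. The mollification of the data is removed as in Step 2.
\end{remark}

\subsection{The converse and the balance in mean}
The next argument follows those of \cite{LMP,JLLN,RW} and does not use (B).

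\begin{proposition}\label{prop:converse}
Assume \emph{(A)}, and let the laws of $f_\nu$ be tight on $L^1(0,T;H)$. If a vanishing viscosity limit satisfies the pathwise energy balance, then the corresponding subsequence of $u_\nu$ converges in law in $L^2(0,T;H)$.
\end{proposition}
\begin{proof}
In the representation of Lemma~\ref{lem:limit} we have, almost surely, $u_\nu\rightharpoonup u$ in $L^2(0,T;H)$ and
\[
\limsup_{\nu\to0}\int_0^T\norm{u_\nu}^2dt\leq\lim_{\nu\to0}\int_0^T\cE_\nu\,dt=\int_0^T\cE\,dt=\int_0^T\norm{u}^2dt .
\]
So the convergence is strong. The same argument applies to every further subsequence.
\end{proof}

We now specialize to the setting of \cite{RW}.

\begin{corollary}\label{cor}
Let $\bar u_\nu$ converge in law in $H$ to $\bar u$, with $\E\norm{\bar u}^2<\infty$, and let $f_\nu\rightharpoonup f$ in $L^2(0,T;H)$ be deterministic. Let the noise be given by \eqref{eq:model} with $\sum_jb_j^2\Lambda_j^s<\infty$, where either $s>1/3$, or $s=1/3$ and $\sup_j\norm{e_j}_{L^\infty}<\infty$. Consider the following statements.
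\begin{enumerate}[(a)]
\item The laws of $u_\nu$ are tight on $L^2(0,T;H)$.
\item Every vanishing viscosity limit satisfies the pathwise energy balance.
\item Every vanishing viscosity limit satisfies $\E\norm{u(t)}^2=\E\norm{\bar u}^2+2\E\int_0^t(f,u)\,dr+\bar\sigma t$ for almost every $t$.
\end{enumerate}
Then \emph{(a)} implies \emph{(b)} and \emph{(c)}. If also $f_\nu\to f$ in $L^1(0,T;H)$, the three statements are equivalent.
\end{corollary}
\begin{proof}
Assumption (A) is clear. By Bernstein's inequality,
\[
|\sigma(x+h)-\sigma(x)|^2\leq C\sum_jb_j^2\norm{e_j}_{L^\infty}^2\min(1,\Lambda_j|h|^2)\leq C|h|^{2/3}\sum_jb_j^2\norm{e_j}_{L^\infty}^2\Lambda_j^{1/3}.
\]
A circle $|k|^2=m$ contains $O(m^\epsilon)$ lattice points, so $\norm{e_j}_{L^\infty}^2\leq C_\epsilon(1+\Lambda_j)^\epsilon$ for every $\epsilon>0$. Thus \eqref{B1} holds with $\sigma''_\nu=\sigma$ in both cases. Theorem~\ref{thm:main} and Proposition~\ref{prop:converse} give the implications between (a) and (b).

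Whenever Lemma~\ref{lem:limit} applies, $\norm{u}^2\leq\cE$. Stopping when $\cE$ reaches a large level and using the Burkholder-Davis-Gundy and Young inequalities, we get $\E\sup_t\cE<\infty$. The stochastic integral in $\cE$ therefore has mean zero. Hence (c) says that the nonnegative quantity $\cE(t)-\norm{u(t)}^2$ has mean zero for almost every $t$, which is (b).
\end{proof}

\section{Counterexamples}\label{sec:counter}
We show that (B) cannot be dropped, and that the factor $\nu$ in the condition on $\sigma'_\nu$ is optimal.

\begin{theorem}\label{thm:counter}
\begin{enumerate}[(a)]
\item Let $0\leq s<1/7$. There are a sequence $\nu\to0$, a fixed smooth deterministic datum $\bar u$, and progressively measurable $f_\nu,\sigma_\nu$, involving a single Brownian motion, such that
\[
u_\nu\to u,\quad f_\nu\to f\quad\text{in }L^2(\Omega\times[0,T];H),\qquad\sigma_\nu\to\sigma\quad\text{in }L^2(\Omega\times[0,T];H^s),
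\]
but $\E\norm{u(t)}^2\leq\E\,\cE(t)-\frac12$ for almost every $t\in[T/2,T]$.
\item Let $\Phi(\nu)\to\infty$ as $\nu\to0$. Then \emph{(a)} holds with $s=0$ and with the additional bound
\[
\nu\,\E\int_0^T\norm{\nabla\sigma_\nu}^2dt\leq\Phi(\nu).
\]
\end{enumerate}
\end{theorem}

We double the frequency of a shear flow repeatedly, by exchanging adjacent layers. The idea of steering parallel flows in this way with a force that is small in $L^1(0,T;L^2)$ is due to Shnirelman \cite{Shnirelman}. We need a quantitative version, which we prove directly. The force is then imitated by stopped stochastic integrals run on an exploding clock, a classical device (see, for example, \cite{Dudley}).

In this section the points of $D$ are $(x,y)$. Let $Q$ be the $1$-periodic function equal to $1$ on $(0,\frac12)$ and to $-1$ on $(\frac12,1)$. Let $\rho_\ell$ be a standard mollifier supported in $[-\ell,\ell]$, and put $Q_\ell=\rho_\ell*Q$. For a divergence free field $v$, write
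\[
F_\nu(v)=\partial_tv+P(v\cdot\nabla v)-\nu\Delta v .
\]

\begin{lemma}\label{lem:swap}
Let $0<\theta\leq\frac14$, $0<\ell\leq\frac18$ and $\ell/2\leq\ell'\leq2\ell$. Let $\lambda,\mu$ be positive integers with $\mu\leq2\lambda\ell^{1/2}$. There is a divergence free field $v$ on $[0,3/\mu]\times D$, smooth in space, and continuous and piecewise smooth in time, such that $|v|\leq C$,
\[
v(0)=(Q_\ell(\lambda y),0),\qquad v(3/\mu)=(Q_{\ell'}(2\lambda y),0),
\]
and
\begin{equation}\label{eq:residual}
\sup_t\norm{F_\nu(v)}_{H^s}\leq C\mu\lambda^s\ell^{1/2-s-\theta}\qquad\text{for }0\leq s\leq1,\quad0\leq\nu\leq\mu\ell^2\lambda^{-2}.
\end{equation}
The constants depend only on $\theta$.
\end{lemma}
\begin{proof}
\emph{Step 1: Exchanging two layers.} Let $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$, and
\[
\chi(r)=\frac{e^{-1/r}}{e^{-1/r}+e^{-1/(1-r)}}\qquad(0<r<1).
\]
Then $0\leq\chi'\leq C\min(\chi,1-\chi)^{1-\theta}$. For $|t|\leq1$ and $j\in\Z$, set
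\[
A_j=\tfrac14\chi(j+x-t),\quad B_j=\tfrac14\chi(j+x+t),\quad Y_{2j}=\tfrac14+A_j+B_j,\quad Y_{2j+1}=\tfrac14+A_{j+1}+B_j .
\]
The $Y_i$ increase with $i$ from $\frac14$ to $\frac34$. With $c_i=(-1)^i$, the thickness $h_i=Y_{i+1}-Y_i$ satisfies
\begin{equation}\label{eq:thickness}
(\partial_t+c_i\partial_x)h_i=0,\qquad|\partial_xh_i|\leq Ch_i^{1-\theta}.
\end{equation}
The second bound holds because $\chi(r+1)-\chi(r)$ equals $\chi(r+1)$ for $r\leq0$ and $1-\chi(r)$ for $r\geq0$.

Define $U=c_i$ for $Y_i<y<Y_{i+1}$, and $U=Q(y)$ for $y\in(0,\frac14)\cup(\frac34,1)$. The shift $x\mapsto x+1$ only relabels the layers, so $U$ is a function on $D$. We have $h_{2j}>0$ exactly when $|j+x-t|<1$, and $h_{2j+1}>0$ exactly when $|j+x+t|<1$. At $t=-1$ all nonempty even layers therefore lie below all nonempty odd layers, and at $t=1$ the order is reversed. Each family has total thickness $\frac14$. Hence $U=Q(y)$ at $t=-1$ and $U=Q(2y)$ at $t=1$.

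Let $V=-\partial_x\int_0^yU\,dy'$. For $|x|\leq1$ we have $Y_{-6}=\frac14$ and $Y_6=\frac34$, so for $0<y<1$,
\[
U=1+\sum_{|i|\leq5}2c_i\one_{y>Y_i},\qquad V=\sum_{|i|\leq5}2c_i\,\partial_xY_i\,\one_{y>Y_i}.
\]
Induction on $j$, using \eqref{eq:thickness} and $c_j-c_{j-1}=2c_j$, gives
\begin{equation}\label{eq:kinematic}
\sum_{-5\leq i\leq j}2c_i\,\partial_xY_i=(\partial_t+c_j\partial_x)Y_j=(\partial_t+c_j\partial_x)Y_{j+1}\qquad(-6\leq j\leq5).
\end{equation}
In particular, $V=0$ outside $\frac14\leq y\leq\frac34$, and $(U,V)$ is a bounded divergence free field on $D$. Also $V=0$ at $t=\pm1$.

\emph{Step 2: Mollification.} Let $(U_\ell,V_\ell)$ be the convolution of $(U,V)$ with $\rho_\ell$ in $y$, and let $D_t=\partial_t+U_\ell\partial_x+V_\ell\partial_y$. For $|y|\leq\frac18$ this field is a steady shear flow. For $\frac18\leq y\leq\frac78$ it is given by the formulas above with $\one_{y>Y_i}$ replaced by $\Theta_i=\int_{-\infty}^{y-Y_i}\rho_\ell$. Its derivatives of order $k$ are $O(\ell^{-k})$ on a set of measure $O(\ell)$ and $O(1)$ elsewhere. Thus
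\begin{equation}\label{eq:Hk}
\norm{(U_\ell,V_\ell)}_{H^k}\leq C\ell^{1/2-k}\qquad(k=1,2,3).
\end{equation}
By \eqref{eq:kinematic} and $c_j=1+\sum_{-5\leq i\leq j}2c_i$,
\[
D_t\Theta_j=\rho_\ell(y-Y_j)\big(V_\ell-\partial_tY_j-U_\ell\partial_xY_j\big)=\sum_{|i|\leq5}2c_i\,\partial_x(Y_i-Y_j)\,\rho_\ell(y-Y_j)\big(\Theta_i-\one_{i\leq j}\big).
\]
Because the interfaces are ordered, the $i$-th term is supported where $|y-Y_j|\leq\ell$ and $|Y_i-Y_j|\leq2\ell$. There, \eqref{eq:thickness} gives $|\partial_x(Y_i-Y_j)|\leq C\ell^{1-\theta}$. Hence $|D_t\Theta_j|\leq C\ell^{-\theta}$ and $|\nabla D_t\Theta_j|\leq C\ell^{-1-\theta}$, and the support has measure $O(\ell)$. Since
\[
D_tU_\ell=\sum_j2c_jD_t\Theta_j,\qquad D_tV_\ell=\sum_j2c_j\big(\partial_xY_j\,D_t\Theta_j+(\partial_t\partial_xY_j+U_\ell\partial_x^2Y_j)\Theta_j\big),
\]
we obtain
\begin{equation}\label{eq:Dt}
\norm{D_tU_\ell}_{H^k}\leq C\ell^{1/2-k-\theta},\qquad\norm{D_tV_\ell}_{H^k}\leq C\ell^{-k}\qquad(k=0,1).
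\end{equation}

\emph{Step 3: Scaling.} For $0\leq t\leq2/\mu$, let $v=(U_\ell,\frac\mu\lambda V_\ell)$, evaluated at $(\mu t-1,\mu x,\lambda y)$. This field is divergence free, and
\[
\partial_tv+v\cdot\nabla v=\mu\big(D_tU_\ell,\tfrac\mu\lambda D_tV_\ell\big).
\]
We have $\mu/\lambda\leq2\ell^{1/2}\leq1$. By \eqref{eq:Hk}, $\nu\norm{\Delta v}_{H^k}\leq C\nu\lambda^{k+2}\ell^{-3/2-k}\leq C\mu\lambda^k\ell^{1/2-k}$ for $k=0,1$. Together with \eqref{eq:Dt}, this proves \eqref{eq:residual} for $s=0$ and $s=1$, and interpolation gives the other values of $s$.

At time $2/\mu$ the field is $(Q_{2\ell}(2\lambda y),0)$. On $[2/\mu,3/\mu]$ we interpolate linearly in time to $(Q_{\ell'}(2\lambda y),0)$. The nonlinear term vanishes, and the viscous term obeys the same bound as before. Since $\norm{Q_{2\ell}-Q_{\ell'}}_{H^k}\leq C\ell^{1/2-k}$, \eqref{eq:residual} holds on this interval too.
\end{proof}

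\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Step 1: A deterministic cascade.} Since $s<1/7$, we can fix $0<\kappa<2/5$ and $0<\theta\leq1/4$ with $s<\kappa(\frac12-s-\theta)$. Set
\[
\lambda_n=2^n,\qquad\ell_n=\lambda_n^{-\kappa},\qquad\mu_n=\lceil\lambda_n\ell_n^{1/2}\rceil,\qquad\nu_N=K_N\lambda_N^{-2},
\]
where $K_N\to\infty$ and $K_N\leq\lambda_N^{1-5\kappa/2}$. We index the solutions by $N$. For $n\leq N$, let
\[
\ell_{n,N}=\ell_n\quad\text{in case (a)},\qquad\ell_{n,N}=\max\Big(\ell_n,\frac{\lambda_n}{K_N\lambda_N}\Big)\quad\text{in case (b)},
\]
and put $p_{n,N}=\lambda_n^s\ell_{n,N}^{1/2-s-\theta}$. For fixed $n$, we have $\ell_{n,N}=\ell_n$ for all large $N$. Summing geometric series, we find in both cases that
\[
\delta_m:=\sup_{N>m}\sum_{m\leq n<N}p_{n,N}\longrightarrow0\qquad(m\to\infty).
\]
Choose $n_0$ so large that $\delta_{n_0}\leq\frac12$, that $\ell_{n,N}\leq\frac18$ for $n_0\leq n\leq N$, and that the times $t_n=\sum_{n_0\leq i<n}3/\mu_i$ converge to some $t_*<T/2$.

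For $n_0\leq n<N$, we have $\nu_N\leq\lambda_n^{-1-5\kappa/2}\leq\mu_n\ell_{n,N}^2\lambda_n^{-2}$. We define $v_N$ on $[t_n,t_{n+1}]$ by Lemma~\ref{lem:swap} with the parameters $\ell_{n,N},\ell_{n+1,N},\lambda_n,\mu_n$, and put $F_N=F_{\nu_N}(v_N)$. We only keep those $N$ for which $\ell_{n_0,N}=\ell_{n_0}$, so that $\bar u=v_N(0)$ is independent of $N$.

\emph{Step 2: Replacing the force by noise.} Divide $[t_n,t_{n+1}]$ into $m_n$ equal cells, with $m_n$ chosen below. For a cell $[a,b]$, put
\[
g=\int_a^bF_N\,dt,\qquad L=\frac{m_n}{p_{n,N}}\geq1,\qquad X(t)=\int_a^{t\wedge\tau}\frac{d\beta(r)}{b-r},
\]
where $\tau$ is the first time at which the stochastic integral reaches $1$ or $-L$. The unstopped integral is a Brownian motion run on a clock that diverges at $b$. So $\tau<b$ almost surely, and
\[
\P[X(b)=-L]=\frac1{1+L},\qquad\E\int_a^\tau\frac{dr}{(b-r)^2}=\E X(b)^2=L .
\]
We say that the cell \emph{fails} if $X(b)=-L$. The probability that some cell in $[t_n,t_{n+1}]$ fails is at most $p_{n,N}$.

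If no earlier cell has failed, we define on $[a,b]$
\begin{gather*}
z=Xg-\int_a^tF_N\,dr,\qquad u_N=v_N+z,\\
\sigma_N=\frac{\one_{t<\tau}}{b-t}\,g,\qquad f_N=P(u_N\cdot\nabla u_N-v_N\cdot\nabla v_N)-\nu_N\Delta z .
\end{gather*}
Then $dz=\sigma_N\,d\beta-F_N\,dt$, so $u_N$ solves \eqref{SNS} on the cell. If the cell does not fail, $z(b)=0$ and the construction continues. After the first failed cell, and in any case after $t_N$, we set $f_N=\sigma_N=0$ and let $u_N$ solve the unforced Navier-Stokes equations.

By \eqref{eq:residual}, $\norm{g}_{H^s}\leq Cp_{n,N}/m_n$ and $\norm{g}_{H^1}\leq C\lambda_n\ell_{n,N}^{-1/2-\theta}/m_n$. Since $|X|\leq L$, it follows that $\norm{u_N(t)}\leq C$ for all $t$ and $N$. Summing over the cells gives
\begin{equation}\label{eq:noisecost}
\E\int_{t_n}^{t_{n+1}}\norm{\sigma_N}_{H^s}^2dt\leq Cp_{n,N}.
\end{equation}
In case (b), where $s=0$, it also gives
\[
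\nu_N\E\int_0^T\norm{\nabla\sigma_N}^2dt\leq C\nu_N\sum_{n<N}\lambda_n^2\ell_{n,N}^{-7/4}\leq CK_N^3\sum_{n<N}\Big(\frac{\lambda_n}{\lambda_N}\Big)^{1/4}\leq CK_N^3 .
\]
As $\nu_N\leq2^{-N}$, this is at most $\Phi(\nu_N)$ for large $N$ if $K_N^4\leq\inf_{\nu\leq2^{-N}}\Phi(\nu)$, which we may require.

Let $C_n$ denote constants independent of $N$ and $m_n$. For fixed $n$, only finitely many different fields $v_N$ occur on $[t_n,t_{n+1}]$. Therefore $\norm{z}_{H^2}\leq C_n(1+|X|)/m_n\leq C_n$, and so $\norm{f_N}\leq C_n\norm{z}_{H^2}$. This gives $\E\norm{f_N(t)}^2\leq C_n(1+L)/m_n^2\leq C_n/m_n$. We choose $m_n$, independently of $N$, so that
\begin{equation}\label{eq:forcecost}
\E\int_{t_n}^{t_{n+1}}\norm{f_N}^2dt\leq2^{-n}.
\end{equation}

\emph{Step 3: Convergence.} Fix $m$. For large $N$, the field $v_N$ and the martingales $X$ on $[0,t_m]$ do not depend on $N$, and $F_N$ depends on $N$ only through the term $\nu_N\Delta v_N$. So $u_N$, $f_N$ and $\sigma_N$ converge on $[0,t_m]$ in the required norms. By \eqref{eq:noisecost} and \eqref{eq:forcecost}, $\sigma_N$ and $f_N$ converge on all of $[0,T]$.

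Let $\Omega_m$ be the event that a cell in $[0,t_m]$ fails. On $\Omega_m$, the state at the end of the first failed cell converges in every $H^k$ as $N\to\infty$. Two-dimensional Navier-Stokes solutions with such data converge to the smooth Euler solution, in $L^2$ and uniformly on bounded time intervals \cite[Chapter 3]{MB}. Hence $\one_{\Omega_m}u_N$ converges in $L^2(\Omega\times[0,T];H)$.

If no cell fails, then $u_N(t_N)=(Q_{\ell_{N,N}}(\lambda_Ny),0)$, and this shear flow evolves by the heat equation. Its frequencies are at least $\lambda_N$, so
\begin{equation}\label{eq:decay}
\norm{u_N(t)}\leq e^{-K_N(t-t_*)}\qquad(t\geq t_*).
\end{equation}
A failure after $t_m$ has probability at most $\delta_m$. Consequently,
\[
\limsup_{N\to\infty}\E\Big[\one_{\Omega_m^c}\int_{t_m}^T\norm{u_N}^2dt\Big]\leq C(\delta_m+t_*-t_m).
\]
Letting $m\to\infty$, we conclude that $u_N$ is a Cauchy sequence in $L^2(\Omega\times[0,T];H)$.

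\emph{Step 4: Loss of energy.} With probability at least $\frac12$, no cell fails. On this event $\norm{u_N(t_N)}^2=\norm{Q_{\ell_{N,N}}}^2\to1$, and by \eqref{eq:decay} all but $o(1)$ of this energy is dissipated before time $T/2$. Therefore
\[
\liminf_{N\to\infty}2\nu_N\E\int_0^{T/2}\norm{\nabla u_N}^2dt\geq\frac12 .
\]
The stochastic integrals in $\cE_N$ and $\cE$ have mean zero, and Step 3 gives $\E\,\cE_N(t)\to\E\,\cE(t)$. Taking expectations in \eqref{eq:NSbalance} and passing to the limit finishes the proof.
\end{proof}

\begin{remark}[Exceptional times]
In Theorem~\ref{thm:main}(ii), ``almost every $t$'' cannot be replaced by ``every $t$'', even for $\sigma_\nu=0$. Concatenate the fields of Lemma~\ref{lem:swap} with $\theta=\frac18$, $\ell_n=\lambda_n^{-1}$ and $\mu_n=\lceil\lambda_n^{1/2}\rceil$, for all large $n$, to obtain $u$ on $[0,t_*)$ with $t_*<T/2$. Step $n$ contributes at most $C\lambda_n^{-1/4}$ to $\int\norm{F_0(u)}^2dt$. Extend $u$ by the symmetry $u(t,x,y)=(u^1,-u^2)(2t_*-t,-x,y)$ of the Euler equations, and keep it constant after $2t_*$. Then $f=F_0(u)$ lies in $L^2(0,T;H)$.

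Let $u_N$ equal the shear flow $u(t_N)$ on $[t_N,2t_*-t_N]$ and $u$ elsewhere. If $\nu_N\to0$ fast enough, then $F_{\nu_N}(u_N)\to f$ and $u_N\to u$ in $L^2(0,T;H)$. However, $u_N(t_*)\rightharpoonup0$, so $u(t_*)=0$, while $\cE(t_*)=\lim_n\norm{u(t_n)}^2=1$. In particular, $u_N$ does not converge in $C([0,T];H)$. The uniform-in-time convergence stated in the arXiv version of \cite{JLLN} thus requires the balance at every time for the weakly continuous representative.
\end{remark}

\appendix
\section{Auxiliary results}
The first lemma is a form of Lenglart's inequality \cite{Lenglart}.

\begin{lemma}\label{lem:gronwall}
For each $\nu$, let $Z\geq0$ be a continuous semimartingale, and let $R,\phi,\psi\geq0$ be progressively measurable processes with
\[
dZ+R\,dt\leq(\phi Z+\psi)\,dt+dM\quad\text{on }[0,T_\nu].
\]
If $\int_0^{T_\nu}\phi\,dt=\OP(1)$ and $Z(0)+\int_0^{T_\nu}\psi\,dt=\OP(a_\nu)$, then $\sup_tZ+\int_0^{T_\nu}R\,dt=\OP(a_\nu)$. The same holds with $\oP(a_\nu)$ in both places.
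\end{lemma}
\begin{proof}
Let $I(t)=\exp(-\int_0^t\phi)$, $X=IZ+\int_0^\cdot IR$ and $Y=Z(0)+\int_0^\cdot\psi$. Then $0\leq X\leq Y+\widetilde M$, where $\widetilde M=\int_0^\cdot I\,dM$. Stop $\widetilde M$ at the first time when $Y\geq b$. After adding $b$, the stopped process is a nonnegative supermartingale starting at $b$. The maximal inequality gives, for all $a,b>0$,
\[
\P\Big[\sup_tX>a\Big]\leq\frac ba+\P[Y(T_\nu)\geq b].
\]
Since $1/I(T_\nu)=\OP(1)$, both claims follow.
\end{proof}

\begin{lemma}\label{lem:smooth}
Fix $\nu$, and let $u^\epsilon$ solve \eqref{SNS} with $\bar u,f,\sigma$ mollified in space at scale $\epsilon$. Then $u^\epsilon\in C([0,T];H^k)$ almost surely for every $k$. As $\epsilon\to0$, $u^\epsilon\to u$ in probability in $C([0,T];H)\cap L^2(0,T;H^1)$.
\end{lemma}
\begin{proof}
The process $\int_0^\cdot\sigma^\epsilon\cdot dW$ is continuous in every $H^k$. After subtracting it, the first claim is the classical regularity of the two-dimensional Navier-Stokes equations with spatially smooth data. For $v=u-u^\epsilon$, Ladyzhenskaya's inequality gives $|(v\cdot\nabla u,v)|\leq C\norm{\nabla u}\norm{v}\norm{v}_{H^1}$. Hence
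\[
d\norm{v}^2+\nu\norm{\nabla v}^2dt\leq\big(C_\nu(1+\norm{\nabla u}^2)\norm{v}^2+\norm{f-f^\epsilon}^2+\norm{\sigma-\sigma^\epsilon}^2\big)dt+dM .
\]
We conclude by Lemma~\ref{lem:gronwall}, with $\epsilon$ as the parameter.
\end{proof}

\end{document}
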